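\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pv}{\operatorname{p.\!v.}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\title[Sharp stability of ellipsoids for every norm]
{Ellipsoids as energy minimisers for every norm,\\ and their sharp stability in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonlocal energies with quadratic confinement and kernel $\|x\|^{-s}$, where $\|\cdot\|$ is an arbitrary norm on $\R^d$. For positive $s\in[d-3,d)$ we show that the minimiser is a linear image of the Euclidean one, and that the bound $d-3$ is optimal. At the Coulomb exponent the minimiser is thus the normalised characteristic function of an ellipsoid, in every dimension. This property persists under small $C^{1,\omega}$ perturbations of the kernel if and only if $\omega$ satisfies the Dini condition. We also find the largest constant in a one-sided bound on the second derivatives of the anisotropy that forces the minimiser to be an ellipsoid.
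\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The equilibrium distribution of many repelling particles in a confining field is described by the minimiser of a nonlocal energy. For Coulomb repulsion and quadratic confinement the particles fill a ball uniformly. In this paper we ask how large and how rough an anisotropy can be if its only effect is to turn the ball into an ellipsoid.

Let $d\ge2$. The energies we study are defined on probability measures on $\R^d$ by
\begin{equation}\label{en}
I_W(\mu)=\int_{\R^d}\int_{\R^d}W(x-y)\,d\mu(x)d\mu(y)+\int_{\R^d}|x|^2\,d\mu(x).
\end{equation}
Let $\Hs_s$ be the space of even, continuous, real functions on $\R^d\setminus\{0\}$ that are homogeneous of degree $-s$. For $\max\{0,d-4\}<s<d$, a \emph{kernel of order $s$} is a strictly positive $W\in\Hs_s$. For $d=2$ we also allow kernels of order $s=0$, namely $W=-\log|\cdot|+\kappa$ with $\kappa\in\Hs_0$. In all cases $W(0)=+\infty$. The Coulomb exponent is $s=d-2$.

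\subsection{Motivation}
Mateu, Mora, Rondi, Scardia and Verdera \cite[Theorems~1.1 and~5.1]{MMRSV} added to the Coulomb kernel a function $\kappa\in\Hs_{d-2}$ whose derivatives up to order three are bounded on the unit sphere by a small, unspecified constant $\ep_0$. They proved that the minimiser is $\chi_E/|E|$ for a solid ellipsoid $E$. For $d\ge3$ they assumed in addition that $\kappa$ is even in each variable and that $\widehat W>0$.

In low dimension, smallness was later replaced by positivity of $\widehat W$. This was done for $d=2$ by Carrillo and Shu \cite{CS2} (see also \cite{M}), and for $d=3$ in \cite{CS3,MMRSV3}. The most general result known to us is due to Frank, Mateu, Mora, Rondi, Scardia and Verdera \cite[Theorem~1.1]{FMMRSV}. It identifies the minimiser when $W$ and $\widehat W$ are continuous and strictly positive on the sphere and
$$
s\in[d-3,d)\cap(0,5].
$$
This range contains the Coulomb exponent only if $d\le7$. The proof writes the potential as an integral of $\widehat W$ against a positive function, which stops being integrable at $s=5$. For $d\ge8$ we know only of the perturbative theorem of \cite{MMRSV} and of the explicit family $|x|^{2-d}+\alpha x_1^2|x|^{-d}$ treated in \cite{CMMRSV}.

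Two questions arise. Is there a natural class of large anisotropies whose minimisers are ellipsoids in \emph{every} dimension? And what are the right regularity and the right size in the stability theorem?

\subsection{Main results}
Let $B$ be the closed Euclidean unit ball and $\Sp=\partial B$. We set
$$
p=d-s,\qquad \rho_s(x)=(1-|x|^2)_+^{1-p/2},\qquad Z=\int_{\R^d}\rho_s\,dx,
$$
where $t_+^\alpha$ means $t^\alpha$ if $t>0$ and $0$ otherwise. Given a $d\times d$ matrix $T$, we denote by $\mu_T$ the push-forward of $Z^{-1}\rho_s\,dx$ under $T$. For the Euclidean kernel the minimiser is $\mu_T$ with $T$ a multiple of the identity, see \cite{CS1}. If $s=d-2$ and $T$ is invertible, then $\mu_T=\chi_E/|E|$ with $E=TB$.

For a norm $\|\cdot\|_K$ on $\R^d$ with unit ball $K$ we write
$$
W_K(x)=\|x\|_K^{-s}\quad\text{if }s>0,\qquad W_K(x)=-\log\|x\|_K\quad\text{if }s=0.
$$
The first result requires neither smallness nor smoothness, and makes no assumption on the Fourier transform.

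\begin{theorem}[Arbitrary norms]\label{t:norm}
Let $d\ge2$ and $\max\{0,d-4\}<s<d$.
\begin{itemize}
\item[(i)] If $s\ge d-3$, then for every norm the energy $I_{W_K}$ has a unique minimiser, and it equals $\mu_T$ for some matrix $T$. If $s>d-3$, then $T$ is invertible.
\item[(ii)] If $s<d-3$, there is a norm, smooth off the origin, such that no measure $\mu_T$ minimises $I_{W_K}$.
\end{itemize}
\end{theorem}

The second result is the stability theorem, around any norm. We measure the size of $\kappa\in\Hs_{d-2}$ by
$$
[\kappa]=\sup_{\Sp}|\kappa|+\int_0^{1/2}\ \sup_{x\in\Sp,\ |h|\le t}\big|\kappa(x+h)+\kappa(x-h)-2\kappa(x)\big|\,\frac{dt}{t^2}.
$$
Given a concave modulus of continuity $\omega\not\equiv0$, we also set
$$
\|\kappa\|_{1,\omega}=\sup_\Sp\big(|\kappa|+|\nabla\kappa|\big)+\sup_{x,y\in\Sp,\ x\ne y}\frac{|\nabla\kappa(x)-\nabla\kappa(y)|}{\omega(|x-y|)}.
$$

\begin{theorem}[Optimal regularity]\label{t:dini}
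Let $d\ge2$, $s=d-2$, and fix a norm with unit ball $K$.
\begin{itemize}
\item[(i)] There is $\ep_0>0$ such that, for every $\kappa\in\Hs_{d-2}$ with $[\kappa]\le\ep_0$, the unique minimiser of $I_{W_K+\kappa}$ is $\chi_E/|E|$ for some ellipsoid $E$. In particular, if $\int_0^1\omega(t)\,dt/t<\infty$, it is enough that $\|\kappa\|_{1,\omega}$ be small.
\item[(ii)] If $\int_0^1\omega(t)\,dt/t=\infty$, there are smooth $\kappa\in\Hs_{d-2}$, with $\|\kappa\|_{1,\omega}$ arbitrarily small, such that $\chi_E/|E|$ minimises $I_{W_K+\kappa}$ for no ellipsoid $E$.
\end{itemize}
\end{theorem}

Thus smallness in $C^{1,\alpha}$, for any $\alpha>0$, suffices in every dimension, while smallness in $C^1$ never does. The third result concerns the size of the perturbation. For $d\ge3$ let $\lambda_d$ be the unique positive zero of
\begin{equation}\label{Theta}
\Theta(\lambda)=\int_0^{\pi/2}\frac{1-\cosh(\sqrt\lambda\,\phi)\cos^{d-2}\phi}{\sin^2\phi}\,d\phi .
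\end{equation}
We shall see that $d-2<\lambda_d<2(d-2)$.

\begin{theorem}[Optimal constant]\label{t:const}
Let $d\ge3$ and $W(x)=|x|^{2-d}\Psi(x/|x|)$, where $\Psi\in C^2(\Sp)$ is even and strictly positive. Suppose that
\begin{equation}\label{semi}
\Psi''\le\lambda\Psi\quad\text{along every great circle parametrised by arc length.}
\end{equation}
If $\lambda\le\lambda_d$, the unique minimiser of $I_W$ is $\chi_E/|E|$ for some ellipsoid $E$. For each $\lambda>\lambda_d$ there is a smooth $\Psi$ as above for which no such measure is a minimiser.
\end{theorem}

\begin{remark}[Comparison with earlier results]
If $W=|x|^{2-d}+\kappa$, then along a great circle with unit tangent $e$ we have $\Psi''=\partial_e^2\kappa+(d-2)\kappa$. Hence Theorem~\ref{t:const} applies whenever
$$
\kappa>-1\quad\text{and}\quad\nabla^2\kappa\le(d-2)\,\Id\qquad\text{on }\Sp .
$$
In particular the ellipsoid persists under the bounds of \cite[Theorem~5.1]{MMRSV} for any $\ep_0<1$, with no third derivatives and without the two additional hypotheses. The planar analogue of $\lambda_d$ is $1/\log2$, see Remark~\ref{r:plane}.

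When $s\le5$ and $\widehat W$ is continuous and strictly positive, our positive statements also follow from \cite{CS2,FMMRSV,M}. For $s>5$, and so for Coulomb energies with $d\ge8$, those results do not apply.
\end{remark}

The proofs consist in checking the two Euler-Lagrange conditions. The difficulty lies in the second one, which we treat in real space. By adding three variables we reduce all exponents $s>d-3$ to the endpoint $p=3$. There the condition asks that an explicit function have non-negative integral over every symmetric convex body. We prove this with the localisation lemma of Lov\'asz and Simonovits.

\subsection{Structure of the paper}
Section~\ref{s:prel} contains the tools from Fourier analysis and convex geometry. Section~\ref{s:uniq} deals with existence and uniqueness. In Section~\ref{s:EL} we solve the Euler-Lagrange conditions and prove Theorem~\ref{t:norm}. Theorems~\ref{t:dini} and~\ref{t:const} are proved in Section~\ref{s:coul}.

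\section{Notation and preliminary results}\label{s:prel}

Integrals over spheres are taken with respect to surface measure. Symmetric sets are symmetric about the origin, and $r_K=\max_{x\in K}|x|$. The symbol $c_p$ denotes a positive continuous function of $p\in(0,3)$, which may change from line to line.

\subsection{The Fourier transform}
We use $\widehat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$. For a kernel $W$, or for $W\in\Hs_s$, the symbol $\widehat W$ always means the restriction of the Fourier transform to $\R^d\setminus\{0\}$. It is a distribution homogeneous of degree $-p$. Transforming $Ve^{-\ep|x|}$ in polar coordinates gives, in the sense of distributions,
\begin{equation}\label{abel}
\widehat V(\xi)=\lim_{\ep\to0^+}\Gamma(p)\int_\Sp V(\theta)\re(\ep+i\,\theta\cdot\xi)^{-p}\,d\theta,\qquad V\in\Hs_s.
\end{equation}

The positivity in the next lemma is known from the solution of the Busemann--Petty problem, see \cite{GKS} and \cite[Chapter~4]{K}. We recall the argument because we need a lower bound.

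\begin{lemma}\label{l:kold}
If $s>0$ and $p<3$, then $\widehat{W_K}\ge c_p\,s\,|K|\,r_K^{-p}|\xi|^{-p}$. If $s=0$, the same bound holds without the factor $s$. If $p=3$, then $\widehat{W_K}$ is a non-negative, non-zero, locally integrable function.
\end{lemma}

\begin{proof}
Let $s>0$ and $p\le3$. The integrable functions $W^\ep=s\int_0^\infty\chi_{rK}\,e^{-\ep r}r^{-s-1}dr$ increase to $W_K$ as $\ep\to0^+$. By Brunn's theorem, the image of $\chi_K\,dx$ under $x\mapsto x\cdot\xi$ has an even density that is non-increasing on $(0,\infty)$. It is therefore a mixture of uniform distributions on intervals $[-t,t]$. Hence
$$
\widehat{\chi_K}(r\xi)=|K|\int\frac{\sin(rt)}{rt}\,dm_\xi(t)
$$
for a probability measure $m_\xi$ on $(0,r_K|\xi|]$. Integration in $r$ yields
$$
\widehat{W^\ep}(\xi)=s|K|\int\frac{\Gamma(p-1)\sin\big((p-1)\arctan(t/\ep)\big)}{t\,(t^2+\ep^2)^{(p-1)/2}}\,dm_\xi(t),
$$
with the numerator extended by continuity at $p=1$. The integrand is non-negative for $0<p\le3$, and tends to $c_pt^{-p}$ if $p<3$. So $\widehat{W_K}\ge0$, and Fatou's lemma gives the lower bound. The case $s=0$ follows because $(\|x\|_K^{-s}-1)/s\to-\log\|x\|_K$ as tempered distributions.

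If $p=3$, then $d\ge4$. By \cite[Chapter~III, Theorem~5]{S}, the Fourier transform acts on the spherical harmonics of degree $k$ as multiplication by a number of size $O(k^{3-d/2})=O(k)$. The restriction of $W_K$ to $\Sp$ is Lipschitz, hence in $H^1(\Sp)$. Therefore $\widehat{W_K}$ is the homogeneous extension of a non-zero function in $L^2(\Sp)$.
\end{proof}

\subsection{An inequality for convex bodies}
The localisation lemma \cite{LS} (see also \cite{KLS}) states the following. If $u_+,u_-$ are lower semicontinuous integrable functions on $\R^n$ with positive integrals, then there are $X_0,X_1\in\R^n$ and an affine function $\ell:[0,1]\to[0,\infty)$ such that
\begin{equation}\label{loc}
\int_0^1u_\pm\big((1-t)X_0+tX_1\big)\,\ell(t)^{n-1}\,dt>0\quad\text{for both signs.}
\end{equation}
We use it on a partition into three sets, as in the proof of the isoperimetric inequality of \cite{LS}. Define
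$$
\varphi(q)=2(q+2)_+^{1/2}-(q+1)_+^{1/2}-(q+3)_+^{1/2},\qquad q\in\R.
$$
This function is continuous, non-positive for $q\le q_0:=-5/3$, and non-negative for $q\ge q_0$. Since $\int_\R(m-t^2)_+^{1/2}dt=\pi m/2$ for $m\ge0$, it has the cancellation property
\begin{equation}\label{canc}
\int_\R\varphi(m-t^2)\,dt=0\qquad\text{for every }m\ge0.
\end{equation}

\begin{lemma}\label{l:needle}
Let $Q$ be a quadratic form on $\R^n$ that is non-negative on a hyperplane $e^\perp$. Then $\int_L\varphi(Q(X))\,dX\ge0$ for every symmetric convex body $L\subset\R^n$.
\end{lemma}

\begin{proof}
The functions $(1-j\operatorname{dist}(\cdot,L))_+$ decrease to $\chi_L$. It is thus enough to show that $\int f\varphi(Q)\ge0$ when $f\ge0$ is even, log-concave, continuous and compactly supported. Suppose that this integral is negative. The sets
$$
S_0=\{Q\ge q_0\},\qquad S_\pm=\{X:\ Q(X)<q_0,\ \pm X\cdot e>0\}
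$$
partition $\R^n$, and $\varphi(Q)$ vanishes on their boundaries. So the functions
$$
u_\pm=f\,|\varphi(Q)|\,(2\chi_{S_\pm}-\chi_{S_0})
$$
are continuous. By evenness, $\int u_\pm=-\int f\varphi(Q)>0$. Take a segment as in \eqref{loc}.

The segment meets both $S_+$ and $S_-$, where $Q<0$. In between it crosses $e^\perp$, where $Q\ge0$. Hence the restriction of $Q$ to the line containing the segment is a strictly concave quadratic polynomial with maximum $m\ge0$. Choose an affine parameter $t$ on this line such that $Q=m-t^2$, and let $t_0=\sqrt{m-q_0}$. Then $S_0$ corresponds to $[-t_0,t_0]$, and $S_+$, $S_-$ to the two remaining half-lines.

Let $w(t)$ equal $f\ell^{n-1}$ on the segment and $0$ on the rest of the line, and let $w_0=\inf_{[-t_0,t_0]}w$. Since $w$ is log-concave, $\min\{w(t_1),w(t_2)\}\le w_0$ whenever $t_1<-t_0$ and $t_2>t_0$. So $w\le w_0$ on one of the half-lines, say for $t>t_0$. By \eqref{canc},
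\begin{align*}
2\int_{t_0}^\infty w\,|\varphi(m-t^2)|\,dt&\le2w_0\int_{t_0}^\infty|\varphi(m-t^2)|\,dt\\
&=w_0\int_{-t_0}^{t_0}\varphi(m-t^2)\,dt\le\int_{-t_0}^{t_0}w\,\varphi(m-t^2)\,dt.
\end{align*}
This contradicts one of the two inequalities \eqref{loc}.
\end{proof}

For a unit vector $e\in\R^n$ and $A\in(0,1)$ we set
$$
h_{A,e}(X)=\frac{A|X|^2-3(X\cdot e)^2}{|X|^5}\,\chi_{\{(X\cdot e)^2<A|X|^2\}}(X).
$$

\begin{corollary}\label{c:band}
If $n\ge4$, then $\int_Lh_{A,e}\,dX\ge0$ for every symmetric convex body $L\subset\R^n$.
\end{corollary}

\begin{proof}
For $\tau\in\R$ let $\Phi(\tau)=\int_0^Ab\sqrt{A-b}\,(b-\tau)_+^{-1/2}db$. Then $\Phi=0$ on $[A,\infty)$, and evaluating two Beta integrals gives
$$
\Phi(\tau)=\frac\pi8(A-\tau)(A+3\tau),\qquad\Phi'(\tau)=\frac\pi4(A-3\tau)\qquad\text{for }0<\tau<A.
$$
For $\tau<0$ we have $0\le\Phi'(\tau)\le\frac12\int_0^A\sqrt{(A-b)/b}\,db$. As $\Phi$ is continuous, it is Lipschitz on $\R$.

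Apply Lemma~\ref{l:needle} to $Q(X)=(b|X|^2-(X\cdot e)^2)/\ep$, multiply by $2\ep^{-3/2}b\sqrt{A-b}$, and integrate over $b\in(0,A)$. Since
$$
2\varphi(q)=\int_1^2\big((q+t)_+^{-1/2}-(q+t+1)_+^{-1/2}\big)\,dt,
$$
we obtain, with $\tau=(X\cdot e)^2/|X|^2$ and $\eta=\ep/|X|^2$,
$$
\int_L\frac1{|X|^3}\int_1^2\frac{\Phi(\tau-t\eta)-\Phi(\tau-(t+1)\eta)}{\eta}\,dt\,dX\ge0.
$$
The difference quotient is bounded, and $|X|^{-3}$ is integrable on $L$. As $\ep\to0^+$, the left-hand side therefore tends to $\int_L|X|^{-3}\Phi'(\tau)\,dX=\frac\pi4\int_Lh_{A,e}\,dX$.
\end{proof}

\section{Existence and uniqueness of the minimiser}\label{s:uniq}

\subsection{Existence of a minimiser}
For any kernel $W$, the function $W(x-y)+\frac12|x|^2+\frac12|y|^2$ is lower semicontinuous, bounded from below, and tends to $+\infty$ as $|(x,y)|\to\infty$. It is standard that $I_W$ is then narrowly lower semicontinuous, that it attains its finite infimum, and that all minimisers have compact support; see \cite[Section~2]{M} and the proof of \cite[Proposition~2.1]{FMMRSV}.

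\subsection{Uniqueness and the sign of the Fourier transform}
We write $\En(\sigma)=\iint W(x-y)\,d\sigma(x)d\sigma(y)$. The two parts of the next lemma are versions, for continuous kernels, of arguments in \cite{CMMRSV} and \cite{CS1} respectively.

\begin{lemma}\label{l:uniq}
Let $W$ be a kernel of order $s$.
\begin{itemize}
\item[(a)] Suppose that $\widehat W$ is a non-negative measure with non-zero absolutely continuous part. Then $\En(\mu_1-\mu_2)>0$ for any two distinct compactly supported probability measures of finite energy. In particular, the minimiser of $I_W$ is unique.
\item[(b)] If a minimiser of $I_W$ dominates a positive multiple of Lebesgue measure on some ball, then $\widehat W\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For every Schwartz function $f$ with zero integral,
\begin{equation}\label{pars}
\int_{\R^d}Wf\,dx=(2\pi)^{-d}\int_{\R^d\setminus\{0\}}\widehat f\,d\widehat W .
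\end{equation}
Indeed, the right-hand side converges absolutely by homogeneity, and the identity holds if $\widehat f$ vanishes near $0$. In general, take $\zeta\in C_c^\infty$ equal to $1$ near $0$, and split off the part of $f$ with Fourier transform $\widehat f\,\zeta(\cdot/\delta)$. By scaling, it contributes $\delta^s\int Wf_\delta$ to the left-hand side, where $\widehat{f_\delta}=\widehat f(\delta\,\cdot)\zeta$. This vanishes as $\delta\to0$, since $f_\delta\to0$ in the Schwartz space.

Let $\sigma=\mu_1-\mu_2$, and apply \eqref{pars} to the autocorrelation of a mollification of $\sigma$. The mollified kernels converge to $W$ off the origin, and are dominated by $C(1+|W|)$ on bounded sets. Moreover, $\mu_1$ and $\mu_2$ have finite mutual energy, by comparison with the Riesz or logarithmic kernel. Dominated convergence and Fatou's lemma give
$$
\En(\sigma)\ge(2\pi)^{-d}\int|\widehat\sigma|^2\,d\widehat W.
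$$
The right-hand side is positive, because the zero set of the non-trivial analytic function $\widehat\sigma$ is Lebesgue negligible. So $I_W$ is strictly convex on compactly supported measures of finite energy, and uniqueness follows.

(b) Let $\mu$ be the minimiser, and let $f$ be smooth, real, supported in the ball and of zero integral. For small $t$,
$$
0\le I_W(\mu+tf)+I_W(\mu-tf)-2I_W(\mu)=2t^2\En(f).
$$
By translation, scaling and density, $\En(f)\ge0$ for all real Schwartz functions of zero integral. As $W$ is real and even, it follows that $\langle\widehat W,|g|^2\rangle\ge0$ for all $g\in C_c^\infty(\R^d\setminus\{0\})$. Hence $\widehat W\ge0$.
\end{proof}

\section{The Euler-Lagrange conditions}\label{s:EL}

Let $T$ be invertible and put $P=W\star\mu_T+\frac12|x|^2$. The Euler-Lagrange conditions for $\mu_T$ are
\begin{align}
P(x)&=P(0)\qquad\text{for }x\in TB,\label{E1}\\
P(x)&\ge P(0)\qquad\text{for }x\in\R^d.\label{E2}
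\end{align}
For compactly supported $\mu$ of finite energy we have
$$
I_W(\mu)-I_W(\mu_T)=2\int P\,d(\mu-\mu_T)+\En(\mu-\mu_T).
$$
So, under the hypothesis of Lemma~\ref{l:uniq}(a), these two conditions imply that $\mu_T$ is the unique minimiser. In Sections~\ref{ss:first} and~\ref{ss:second} we assume that $p\le3$.

\subsection{The first Euler-Lagrange condition}\label{ss:first}

\subsubsection{Computing the potential}
We begin with the endpoint. Let $U$ be an even function on $\R^n$, homogeneous of degree $3-n$ and integrable on $\Sp^{n-1}$, and let $\varrho(X)=(1-|X|^2)_+^{-1/2}$. As in \cite[Lemma~2.3]{MMRSV}, we integrate along the lines through $X$. With $D=1-|X|^2+(X\cdot\theta)^2$ we get, for every $X\in\R^n$,
\begin{equation}\label{end}
\begin{split}
(U\star\varrho)(X)&=\frac12\int_{\Sp^{n-1}}U(\theta)\int_\R r^2\big(D-(r-X\cdot\theta)^2\big)_+^{-1/2}\,dr\,d\theta\\
&=\frac\pi4\int_{\{D>0\}}U(\theta)\big(1-|X|^2+3(X\cdot\theta)^2\big)\,d\theta .
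\end{split}
\end{equation}
If $|X|\le1$, then $D>0$ for almost every $\theta$.

Let now $V\in\Hs_s$. If $p=3$, we use \eqref{end} with $n=d$ and $U=V$. If $p<3$, we take
\begin{equation}\label{liftdef}
n=d+3,\qquad U(x,v)=V(x)|v|^{-p},\qquad(x,v)\in\R^d\times\R^3 .
\end{equation}
This function is homogeneous of degree $3-n$. Write the points of $\Sp^{n-1}$ as $(\theta\cos\alpha,\zeta\sin\alpha)$, with $\theta\in\Sp$, $\zeta\in\Sp^2$ and $\alpha\in(0,\pi/2)$. Then $U$ times surface measure is the finite measure
$$
V(\theta)\cos^{p-1}\alpha\,\sin^{2-p}\alpha\;d\alpha\,d\theta\,d\zeta .
$$
Integrating first in $v$, we find
\begin{equation}\label{lift}
(U\star\varrho)(x,0)=c_p\,(V\star\rho_s)(x),\qquad x\in\R^d.
\end{equation}
The mean of $\cos^2\alpha$ for the weight $\cos^{p-1}\alpha\sin^{2-p}\alpha$ is $p/3$. Hence, for each $p\le3$, there is $c>0$ such that
\begin{equation}\label{inside}
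(V\star\rho_s)(x)=c\int_\Sp V(\theta)\big(1-|x|^2+p(x\cdot\theta)^2\big)\,d\theta,\qquad x\in B.
\end{equation}

Let $\gamma_M$ be the centred Gaussian density with covariance matrix $M$, and let $\partial_x$ be the derivative along the vector $x$. Since $\partial_x^2\gamma_\Id(y)=((x\cdot y)^2-|x|^2)\gamma_\Id(y)$, polar coordinates turn \eqref{inside} into
\begin{equation}\label{gauss}
(V\star\mu_\Id)(x)=(V\star\mu_\Id)(0)+\beta\int_{\R^d}V\,\partial_x^2\gamma_\Id\,dy,\qquad x\in B,
\end{equation}
with $\beta=\beta(d,s)>0$. For $s=0$ one finds $c=1/2$ and $\beta=1$. In that case \eqref{gauss} also holds for $V=-\log|\cdot|$, both sides being equal to $(1-|x|^2)/2$. Thus it holds for every kernel of order $s$.

\subsubsection{Finding the ellipsoid}
As in \cite{MMRSV3,M}, we solve \eqref{E1} by minimising a function of a positive definite matrix. We need the resulting bounds to be uniform.

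\begin{lemma}\label{l:first}
Let $W$ be a kernel with $|W|\le C_0$ on $\Sp$ and $\widehat W\ge c_0|\xi|^{-p}$, where $c_0>0$. Then \eqref{E1} holds for a symmetric matrix $T$ with $\Lambda^{-1}\Id\le T\le\Lambda\,\Id$, where $\Lambda$ depends only on $d$, $s$, $c_0$ and $C_0$.
\end{lemma}

\begin{proof}
For positive definite $M$ set $J(M)=4\beta\int W\gamma_M\,dy+\tr M$ and $T=M^{1/2}$. We have
\begin{equation}\label{change}
(W\star\mu_T)(Tx)=((W\circ T)\star\mu_\Id)(x),
\end{equation}
and the derivative of $\gamma_M$ with respect to $M$ in the direction $x\otimes x$ is $\frac12\partial_x^2\gamma_M$. So \eqref{gauss}, applied to $W\circ T$, gives
$$
P(x)-P(0)=\beta\int W\,\partial_x^2\gamma_M\,dy+\frac12|x|^2=\frac12\,dJ(M)[x\otimes x],\qquad x\in TB.
$$
It remains to find a critical point of $J$.

If $s>0$, then $J(M)\ge\tr M$. If $s=0$, Jensen's inequality gives $J(M)\ge\tr M-2\log\tr M-4C_0$. Hence $J(M)\le J(\Id)$ implies $M\le C_1\Id$, with $C_1=C_1(d,s,C_0)$. For $\delta\in(0,1)$, let $M$ minimise $J$ on $\{M\ge\delta\,\Id\}$, and suppose that $\delta$ is an eigenvalue of $M$. In suitable orthonormal coordinates, $M\xi\cdot\xi\le\delta\xi_1^2+C_1|\xi'|^2$. By \eqref{pars},
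$$
0\le dJ(M)[\Id]=d+2\beta\int W\Delta\gamma_M\,dy\le d-\frac{2\beta c_0}{(2\pi)^d}\int_{\R^d}|\xi|^{2-p}e^{-(\delta\xi_1^2+C_1|\xi'|^2)/2}\,d\xi .
$$
Since $p\le3$, the last integral tends to $+\infty$ as $\delta\to0$. So, for a small $\delta=\delta(d,s,c_0,C_0)$, the minimum point is interior, and therefore critical.
\end{proof}

\subsection{The second Euler-Lagrange condition}\label{ss:second}
If $V$ is a kernel or an element of $\Hs_s$, then $V\star\rho_s$ agrees on $B$ with a quadratic polynomial $q_V$. We define the remainder
$$
R[V]=V\star\rho_s-q_V\qquad\text{on }\R^d.
$$
It is additive in $V$ and vanishes on $B$. If $T$ satisfies \eqref{E1}, then \eqref{change} shows that $P(Tx)-P(0)=Z^{-1}R[W\circ T](x)$ for all $x\in\R^d$. Hence \eqref{E2} is equivalent to
\begin{equation}\label{E2R}
R[W\circ T]\ge0 .
\end{equation}
For $|x|>1$ we shall write
$$
e=x/|x|,\qquad A=1-|x|^{-2}\in(0,1).
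$$

\begin{lemma}\label{l:second}
For every norm, $R[W_K]\ge0$. If $s=d-2$, there is $c=c(d)>0$ such that
\begin{equation}\label{gap}
R[W_K](x)\ge c\,|K|\,r_K^{-2}\,|x|^2A^2\qquad\text{for }|x|>1.
\end{equation}
\end{lemma}

\begin{proof}
Let $|x|>1$ and, to begin with, $s>0$. If $p=3$, then by \eqref{end} and polar coordinates
$$
R[W_K](x)=\frac\pi4|x|^2\int_\Sp W_K\,h_{A,e}\,d\theta=\frac\pi4\,s\,|x|^2\int_Kh_{A,e}\,dy .
$$
This is non-negative by Corollary~\ref{c:band}.

If $p<3$, let $U$ be given by \eqref{liftdef} with $V=W_K$, and let $h=h_{A,(e,0)}$ on $\R^{d+3}$. In the same way, \eqref{end} and \eqref{lift} give
$$
R[W_K](x)=c_p|x|^2\int_{\Sp^{d+2}}U\,h\,d\theta=c_p\,s\,|x|^2\int_{K\times\R^3}|v|^{-p}\,h(y,v)\,dy\,dv,
$$
where the integrals converge absolutely. We split the last one at $|v|=r_0:=3r_K/\sqrt A$.

The function $|v|^{-p}\chi_{\{|v|\le r_0\}}$ is a superposition of characteristic functions of centred balls. The product of $K$ with such a ball is a symmetric convex body. By Corollary~\ref{c:band}, the region $|v|\le r_0$ thus gives a non-negative contribution.

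If $X=(y,v)$ with $y\in K$ and $|v|>r_0$, then $|y|^2\le A|v|^2/9$. So $h(X)\ge\frac23A|X|^{-3}\ge\frac12A|v|^{-3}$. Integrating over this region we obtain
\begin{equation}\label{gapp}
R[W_K](x)\ge c_p\,s\,|K|\,r_K^{-p}\,|x|^2A^{1+p/2}.
\end{equation}
This proves the lemma for $s>0$.

Finally, for $d=2$ the functions $s^{-1}(\|\cdot\|_K^{-s}-1)\star\rho_s$ converge pointwise to $-\log\|\cdot\|_K\star\chi_B$ as $s\to0^+$. The quadratic polynomials with which they agree on $B$ converge too. Dividing \eqref{gapp} by $s$ and letting $s\to0^+$ gives \eqref{gap} for $s=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:norm}}
Let $p<3$. Lemmas~\ref{l:kold} and~\ref{l:first} provide an invertible $T$ satisfying \eqref{E1}. Since $W_K\circ T=W_{T^{-1}K}$, Lemma~\ref{l:second} gives \eqref{E2R}. So $\mu_T$ is the unique minimiser.

For the other cases we use a compactness remark. Suppose that $W_j$ and $W$ are kernels of order $s>0$, that $W_j\to W$ uniformly on $\Sp$, and that $\mu_{T_j}$ minimises $I_{W_j}$. Then $W_j/W\to1$ uniformly, so $(\mu_{T_j})$ is a minimising sequence for $I_W$. Its second moments are bounded, hence so is $(T_j)$. By lower semicontinuity, $\mu_T$ minimises $I_W$ for every limit point $T$.

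Let $p=3$. The argument used for $p<3$ applies to $W_j=W_K+j^{-1}|x|^{-s}$, because the Fourier transform of $|x|^{-s}$ is a positive multiple of $|\xi|^{-p}$ and $R$ is additive. By the remark, some $\mu_T$ minimises $I_{W_K}$. It is the only minimiser by Lemmas~\ref{l:kold} and~\ref{l:uniq}(a). This proves (i).

Let $3<p<4$. Fix $\alpha\in(2,p-1)$ and a non-negative $\psi\in C_c^\infty((1,2))$, $\psi\not\equiv0$, and set
$$
V_\delta(x)=\delta^\alpha|x|^{-s}\,\psi\Big(\frac{|x_1|}{\delta|x|}\Big),\qquad W_\delta=|x|^{-s}-V_\delta .
$$
As $\delta\to0$ we have $V_\delta\to0$ in $C^2(\Sp)$. So $W_\delta^{-1/s}$ is a smooth norm for small $\delta$. The support of $V_\delta$ on $\Sp$ does not meet $e_1^\perp$. By \eqref{abel}, $\widehat{V_\delta}$ is therefore continuous near $e_1$, and
$$
\widehat{V_\delta}(e_1)=\Gamma(p)\cos\Big(\frac{\pi p}2\Big)\int_\Sp V_\delta(\theta)|\theta_1|^{-p}\,d\theta\ge c\,\delta^{\alpha+1-p}\longrightarrow+\infty .
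$$
Thus $\widehat{W_\delta}$ is negative near $e_1$ for small $\delta$. By Lemma~\ref{l:uniq}(b), no $\mu_T$ with $T$ invertible minimises $I_{W_\delta}$.

Suppose that singular matrices gave minimisers along a sequence $\delta\to0$. By the remark, $\mu_T$ would minimise the energy with kernel $|x|^{-s}$ for some singular $T$. That minimiser is unique, hence rotation invariant, which forces $T=0$. But a Dirac mass has infinite energy. This proves (ii). \qed

\section{Perturbed Coulomb energies}\label{s:coul}

From now on $s=d-2$, so that $p=2$ and $\rho_s=\chi_B$ almost everywhere.

\subsection{Reduction to one variable}
For $V\in\Hs_{d-2}$ and $e\in\Sp$ we define
$$
g_e(\phi)=2\cos^{d-2}\phi\int_{\Sp\cap e^\perp}V(u\cos\phi+e\sin\phi)\,du=2\int_{\Sp\cap e^\perp}V(u+e\tan\phi)\,du,
$$
where $du$ is counting measure if $d=2$. The function $g_e$ is even, and
\begin{equation}\label{lat}
\int_\Sp V(\theta)F\big((\theta\cdot e)^2\big)\,d\theta=\int_0^{\pi/2}g_e(\phi)F(\sin^2\phi)\,d\phi
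\end{equation}
for bounded $F$. We also set
$$
k_A(\tau)=\sqrt{\tau(\tau-A)_+}-\tau+A/2,\qquad\tau\ge0.
$$

\begin{lemma}\label{l:pert}
Let $V\in\Hs_{d-2}$ with $[V]<\infty$. Then $\widehat V$ is continuous, and
\begin{align}
\widehat V(e)&=\int_0^{\pi/2}\frac{g_e(0)-g_e(\phi)}{\sin^2\phi}\,d\phi&&\text{for }e\in\Sp,\label{FV}\\
R[V](x)&=|x|^2\int_\Sp V(\theta)\,k_A\big((\theta\cdot e)^2\big)\,d\theta&&\text{for }|x|>1.\label{RV}
\end{align}
Moreover $|\widehat V(\xi)|\le C[V]\,|\xi|^{-2}$ and $|R[V](x)|\le C[V]\,|x|^2A^2$, with $C=C(d)$.
\end{lemma}

\begin{proof}
By evenness, $g_e(\phi)-g_e(0)$ is the integral over $\Sp\cap e^\perp$ of the second difference of $V$ with step $e\tan\phi$. Hence
\begin{equation}\label{dinig}
\int_0^{\pi/2}\sup_{e\in\Sp}\frac{|g_e(\phi)-g_e(0)|}{\sin^2\phi}\,d\phi\le C[V].
\end{equation}
The function $\re(\ep+it)^{-2}$ is bounded in modulus by $t^{-2}$ and tends to $-t^{-2}$. Also,
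$$
\int_0^{\pi/2}\re(\ep+i\sin\phi)^{-2}\,d\phi=\frac\pi2\,\ep\,(1+\ep^2)^{-3/2}\longrightarrow0.
$$
So \eqref{abel}, \eqref{lat} and dominated convergence give \eqref{FV}. The continuity of $\widehat V$ and its bound follow from \eqref{dinig}.

Next, with $D=1-|x|^2+(x\cdot\theta)^2$,
$$
(V\star\chi_B)(x)=\frac12\int_\Sp V(\theta)\int_{\{(r-x\cdot\theta)^2<D\}}|r|\,dr\,d\theta .
$$
The inner integral equals $1-|x|^2+2(x\cdot\theta)^2$ if $|x|\le1$, and $2|x\cdot\theta|\sqrt{D_+}$ if $|x|>1$. Subtracting gives \eqref{RV}.

The substitution $t=\cos\phi$ in the square root term shows that $\int_0^{\pi/2}k_A(\sin^2\phi)\,d\phi=0$. Therefore
$$
R[V](x)=|x|^2\int_0^{\pi/2}\big(g_e(\phi)-g_e(0)\big)\,k_A(\sin^2\phi)\,d\phi .
$$
We have $|k_A|\le A/2$ on $[0,A]$, and $k_A(\tau)=-\frac12A^2(\sqrt\tau+\sqrt{\tau-A})^{-2}$ for $\tau\ge A$. In both cases $|k_A(\tau)|\le A^2/(2\tau)$, and \eqref{dinig} completes the proof.
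\end{proof}

\subsection{The optimal regularity: proof of Theorem~\ref{t:dini}}
(i) Let $W=W_K+\kappa$. If $[\kappa]$ is small, then by Lemmas~\ref{l:kold} and~\ref{l:pert} the function $W$ is a kernel satisfying the hypotheses of Lemma~\ref{l:first}, with $c_0$ and $C_0$ depending only on $K$. We obtain $T$ satisfying \eqref{E1}, with $\Lambda=\Lambda(K)$.

By homogeneity, a second difference of $\kappa\circ T$ on $\Sp$ with step at most $t\le1/(2\Lambda^2)$ is bounded by $\Lambda^{d-2}$ times a second difference of $\kappa$ on $\Sp$ with step at most $\Lambda^2t$. Larger steps are controlled by $\sup_\Sp|\kappa|$. Hence $[\kappa\circ T]\le C(d,\Lambda)[\kappa]$. By \eqref{gap} for the body $T^{-1}K$, and by Lemma~\ref{l:pert},
$$
R[W\circ T](x)\ge\big(c(K)-C(K)[\kappa]\big)\,|x|^2A^2,\qquad|x|>1,
$$
with $c(K)>0$. So \eqref{E2R} holds when $[\kappa]$ is small, and $\mu_T$ is the unique minimiser.

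The second differences in the definition of $[\kappa]$ are at most $C(d,\omega)\,t\,\omega(t)\|\kappa\|_{1,\omega}$. This gives the last assertion of (i).

(ii) The function $\psi(t)=\int_0^{|t|}\omega(r)\,dr$ is even and convex. It satisfies $\psi(t)\ge|t|\,\omega(|t|)/2$, and $\psi'$ has modulus of continuity $2\omega$. Let $\psi_j\to\psi$ be its regularisations by an even mollifier, and put
$$
\kappa_j(x)=|x|^{2-d}\big(\psi_j(x_1/|x|)-\psi_j(0)\big)\ge0 .
$$
These functions are smooth, and $\sup_j\|\kappa_j\|_{1,\omega}<\infty$. Since $\int_0^1\psi(t)\,dt/t^2=\infty$, formula \eqref{FV} and Fatou's lemma give $\widehat{\kappa_j}(e_1)\to-\infty$.

Fix $\ep>0$. Suppose that, for all $j$ and all rotations $O$, the energy with kernel $W_K+\ep\,\kappa_j\circ O$ had a minimiser of the form $\chi_E/|E|$. By Lemma~\ref{l:uniq}(b), the Fourier transform of $W_K\circ O^{-1}+\ep\kappa_j$ would be non-negative. Averaging over $O$ gives $C|\xi|^{-2}+\ep\,\widehat{\kappa_j}(\xi)\ge0$, with $C$ independent of $j$. This fails at $\xi=e_1$ for large $j$. As $\ep$ is arbitrary, (ii) follows. \qed

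\subsection{The optimal constant: proof of Theorem~\ref{t:const}}
Here $s=d-2\ge1$. The function $\Theta$ in \eqref{Theta} is continuous and strictly decreasing. From $\cosh t\le e^{t^2/2}$ and $\cos\phi<e^{-\phi^2/2}$ we get $\Theta(s)>0$. On the other hand $\cosh(\sqrt{2s}\,\phi)>1+s\sin^2\phi$, and integration by parts gives
$$
\int_0^{\pi/2}\frac{1-\cos^s\phi}{\sin^2\phi}\,d\phi=s\int_0^{\pi/2}\cos^s\phi\,d\phi .
$$
So $\Theta(2s)<0$, and $s<\lambda_d<2s$.

\subsubsection{The extremal profile}
Set $a=\sqrt{\lambda_d}$, and define $G$ on $[0,1]$ by
$$
G(\sin^2\phi)=\cosh(a\phi)\cos^s\phi,\qquad0\le\phi\le\pi/2.
$$

\begin{lemma}\label{l:G}
For every $b\in(0,1)$,
$$
\pv\int_0^{\pi/2}\frac{G(\sin^2\phi)}{b-\sin^2\phi}\,d\phi\ge0 .
$$
\end{lemma}

\begin{proof}
We first show that, for some $\tau_*\in(0,1)$, the function $G$ is increasing and concave on $[0,\tau_*]$ and decreasing on $[\tau_*,1]$. The function $N(\phi)=a\tanh(a\phi)\cot\phi$ decreases strictly from $a^2\in(s,2s)$ to $0$, and
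$$
2G'(\sin^2\phi)=\frac{N-s}{N^2}\cdot H,\qquad H(\phi)=\frac{a^2\cos^s\phi\,\sinh^2(a\phi)}{\sin^2\phi\,\cosh(a\phi)} .
$$
So $G'$ changes sign exactly once. On the interval where $N>s$, the factor $(N-s)/N^2$ is decreasing in $\phi$, because $N<2s$. The power series of $\cot$ and $\tan$ give $1/\phi-\cot\phi\le\frac13\tan\phi$, and we also have $\coth t-1/t\le t/3$. Hence, on the same interval,
\begin{align*}
\frac{H'}H&=-(s+N)\tan\phi+2\Big(\frac1\phi-\cot\phi\Big)+2a\Big(\coth(a\phi)-\frac1{a\phi}\Big)\\
&\le\Big(-2s+\frac23+\frac43s\Big)\tan\phi\le0 .
\end{align*}
This proves the claim.

Write $G[b,\tau]=(G(\tau)-G(b))/(\tau-b)$. Since $\pv\int_0^{\pi/2}(b-\sin^2\phi)^{-1}d\phi=0$, we have to show that
$$
\int_0^{\pi/2}G[b,\sin^2\phi]\,d\phi\le0.
$$
If $G(b)\le G(0)=1$, then $G[b,\tau]\le0$ for all $\tau$, and we are done. Suppose that $G(b)>1$. By the shape of $G$, the function $G[0,\cdot]$ is positive and non-increasing on an initial interval containing $b$, and non-positive afterwards. Therefore
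$$
G[b,\tau]=G[0,\tau]+b\,\frac{G[0,\tau]-G[0,b]}{\tau-b}\le G[0,\tau].
$$
Finally, $\int_0^{\pi/2}G[0,\sin^2\phi]\,d\phi=-\Theta(\lambda_d)=0$.
\end{proof}

\subsubsection{The case $\lambda\le\lambda_d$}
For orthogonal unit vectors $u$ and $e$, let $\psi$ be the even part of $\phi\mapsto\Psi(u\cos\phi+e\sin\phi)$. It is positive and $\pi$-periodic, and satisfies $\psi''\le a^2\psi$ and $\psi'(0)=\psi'(\pi/2)=0$. The function $\psi'\cosh(a\phi)-a\psi\sinh(a\phi)$ vanishes at $0$, is non-increasing, and is negative at $\pi/2$. Hence, on $[0,\pi/2]$,
\begin{equation}\label{mG}
\psi(\phi)\cos^s\phi=m(\phi)\,G(\sin^2\phi),
\end{equation}
where $m=m_{u,e}=\psi/\cosh(a\phi)$ is positive, non-increasing and not constant. By \eqref{FV} and $\Theta(\lambda_d)=0$,
$$
\widehat W(e)=2\int_{\Sp\cap e^\perp}\int_0^{\pi/2}\frac{m(0)-m(\phi)}{\sin^2\phi}\,G(\sin^2\phi)\,d\phi\,du>0 .
$$
Since $\widehat W$ is continuous, Lemma~\ref{l:first} gives an invertible $T$ satisfying \eqref{E1}.

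It remains to prove \eqref{E2R}. Hypothesis \eqref{semi} is not preserved by $T$, so we first derive a consequence that is. Let $Q$ be a quadratic form with $d-1$ positive eigenvalues and one negative eigenvalue. Then $0$ is a regular value of $Q$ on $\Sp$, and we claim that
\begin{equation}\label{lor}
\pv\int_\Sp\frac{\Psi(\theta)}{Q(\theta)}\,d\theta\ge0 .
\end{equation}
Let $e$ be a unit eigenvector for the negative eigenvalue. For $u\in\Sp\cap e^\perp$ we have
$$
Q(u\cos\phi+e\sin\phi)=c_u(\sin^2\phi_u-\sin^2\phi),\qquad c_u>0,\quad\phi_u\in(0,\pi/2).
$$
The meridians thus cross $\{Q=0\}$ transversally, and the principal value can be computed along them. By \eqref{mG}, the monotonicity of $m$ and Lemma~\ref{l:G}, the meridian through $u$ contributes
$$
\frac2{c_u}\pv\int_0^{\pi/2}\frac{m(\phi)\,G(\sin^2\phi)}{\sin^2\phi_u-\sin^2\phi}\,d\phi
\ge\frac{2m(\phi_u)}{c_u}\pv\int_0^{\pi/2}\frac{G(\sin^2\phi)}{\sin^2\phi_u-\sin^2\phi}\,d\phi\ge0 .
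$$
This proves \eqref{lor}.

Now let $|x|>1$, with $e=x/|x|$ and $A$ as before. The classical formula for the Hilbert transform of the semicircle reads
$$
k_A(\tau)=\frac1\pi\pv\int_0^A\frac{\sqrt{b(A-b)}}{b-\tau}\,db,\qquad\tau>0.
$$
The image of $W(T\theta)\,d\theta$ under $\theta\mapsto(\theta\cdot e)^2$ has a density in $L^{3/2}(0,1)$. So \eqref{RV} and the antisymmetry of the Hilbert transform give
$$
R[W\circ T](x)=\frac{|x|^2}\pi\int_0^A\sqrt{b(A-b)}\ \Big(\pv\int_\Sp\frac{W(T\theta)}{b-(\theta\cdot e)^2}\,d\theta\Big)\,db .
$$
In the inner integral substitute $\theta=T^{-1}\zeta/|T^{-1}\zeta|$, whose Jacobian is $(\det T)^{-1}|T^{-1}\zeta|^{-d}$. A principal value does not change when numerator and denominator are multiplied by the same smooth positive function. Hence the inner integral equals
$$
\frac1{\det T}\pv\int_\Sp\frac{\Psi(\zeta)}{b|T^{-1}\zeta|^2-(T^{-1}\zeta\cdot e)^2}\,d\zeta .
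$$
Since $0<b<1$, this is non-negative by \eqref{lor}. So \eqref{E2R} holds, and $\mu_T$ is the unique minimiser.

\subsubsection{The case $\lambda>\lambda_d$}
Extend $\cosh(\sqrt\lambda\,\phi)$ from $[-\pi/2,\pi/2]$ to a $\pi$-periodic function, and let $\psi_j$ be its regularisations by a symmetric decreasing mollifier. The corners of the extension are concave, so $\psi_j''\le\lambda\psi_j$. Moreover $\psi_j$ is positive, even, $\pi$-periodic, and non-decreasing on $[0,\pi/2]$.

Hence $\Psi_j(\theta)=\psi_j(\arcsin\theta_1)$ is smooth and even on $\Sp$. The eigenvalues of its spherical Hessian are $\psi_j''$ and $-\psi_j'\tan\phi\le0$, so \eqref{semi} holds. Finally, $\psi_j\to\cosh(\sqrt\lambda\,\cdot)$ uniformly on $[0,\pi/2]$ and in $C^2$ near $0$. By \eqref{FV}, the corresponding kernels satisfy
$$
\widehat{W_j}(e_1)\longrightarrow2\,|\Sp^{d-2}|\,\Theta(\lambda)<0 .
$$
For large $j$, Lemma~\ref{l:uniq}(b) rules out every ellipsoid. \qed

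\begin{remark}[The planar constant]\label{r:plane}
Let $d=2$ and $W=-\log|\cdot|+\kappa$, where $\kappa\in C^2(\Sp)$ satisfies $\kappa''\le\lambda$ with $\lambda>0$. The even part $\psi$ of $\kappa$ about any point satisfies $\psi(\phi)-\psi(0)\le\lambda\phi^2/2$. Equality cannot hold on all of $[0,\pi/2]$, because $\psi'(\pi/2)=0$. Since $\int_0^{\pi/2}\phi^2\sin^{-2}\phi\,d\phi=\pi\log2$, formula \eqref{FV} gives
$$
\widehat W(e)=2\pi+\widehat\kappa(e)>2\pi(1-\lambda\log2),\qquad e\in\Sp.
$$
In the plane, the minimiser is the normalised characteristic function of an ellipse whenever $\widehat W>0$ and $\kappa\in H^r(\Sp)$ for some $r>3/2$; see \cite{CS2} and \cite[Section~4]{M}. So this is the case for $\lambda\le1/\log2$. For larger $\lambda$, regularising the $\pi$-periodic extension of $\lambda\phi^2/2$ gives counterexamples as above.
\end{remark}

\end{document}
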